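\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Yes}{\mathsf{Y}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\iso}{\mathit{iso}}

\title{Isomorphism of $\omega$-Automatic Linear Orders Is Equivalent to Second-Order Arithmetic, Trees Can Be Harder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\omega$-automatic structure is a possibly uncountable structure described by B\"uchi automata. First-order properties of such structures are decidable, but isomorphism is not. In 2010, Kuske, Liu, and Lohrey asked whether the isomorphism problem is analytical for $\omega$-automatic linear orders, and whether it remains analytical for trees of a fixed height when the continuum hypothesis fails.

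We answer both questions. For linear orders, we prove in ZFC that the problem is many-one equivalent to truth in second-order arithmetic, and hence not analytical. It was previously known to be $\Sigma^1_1$-hard and to lie in $\Sigma^2_1$. Our upper bound rests on a structure theorem, which implies that every $\omega$-automatic linear order embeds into a finite lexicographic power of the reals.

For trees, we show that the answer is independent of $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$. Consistently, the problem for one fixed height is not even Turing reducible to truth in second-order arithmetic.
\end{abstract}

\section{Introduction}

A structure is \emph{automatic} if its elements can be named by finite words so that its domain and relations are recognised by finite automata~\cite{KN95}. Infinite words and B\"uchi automata give the \emph{$\omega$-automatic} structures~\cite{BG04}, which may be uncountable. Examples are $(\reals,+,<)$ and the lexicographic orders $\reals^n$. All these structures have decidable first-order theories.

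The basic classification question for such a class is its isomorphism problem: do two given presentations describe the same structure up to isomorphism? For finite words, this problem is $\Sigma^1_1$-complete~\cite{KNRS07}, even for linear orders~\cite{KLL13b}. Infinite words make it harder. Hjorth, Khoussainov, Montalb\'an, and Nies showed that it is then not in $\Sigma^1_2$~\cite{HKMN08}. Kuske, Liu, and Lohrey proved that for $\omega$-automatic trees of finite height it is at least as hard as truth in second-order arithmetic~\cite{KLL13a}. Under the continuum hypothesis (CH), they also proved a matching upper bound, and membership in $\Pi^1_{2n-4}$ for each fixed height $n\ge4$.

Their paper closes with three open problems~\cite[Section~8]{KLL13a}. The first, which they call the main one, is whether the problem for trees of fixed height is still analytical if CH fails. The second is whether the problem for $\omega$-automatic linear orders is analytical. To our knowledge, the best bounds for linear orders have been the $\Sigma^1_1$-hardness inherited from finite words and the trivial membership in $\Sigma^2_1$.

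\paragraph{Our Contributions.}
We settle these two problems. Our main result is that isomorphism of $\omega$-automatic linear orders is equivalent to truth in second-order arithmetic. No hypothesis beyond ZFC is needed.

In outline, our proof resembles the method by which Fortin, Kuijer, Totzke, and Zimmermann determined the complexity of satisfiability for HyperLTL and HyperCTL$^*$~\cite{FKTZ25}. For upper bounds, they first show that witnesses can be taken small enough to be quantified in arithmetic. For their HyperCTL$^*$ lower bounds, they let infinite binary traces stand for sets of numbers, implement addition and multiplication, and then translate an arithmetic sentence one quantifier at a time. Each half meets an obstacle in our setting.

For the upper bound, the witness is an isomorphism, which is a third-order object. We show that every $\omega$-automatic linear order can be exhausted in a computable number of rounds, each of which removes countably many points from every remaining interval. The reason is Arrow's theorem. If a few words are cut into suitable blocks and recombined, then the blocks act as voters on the order of the results, and the first block is a dictator. Hence the existence of an isomorphism can be expressed by finitely many alternating quantifiers over countable objects.

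For the lower bound, the obstacle is existential set quantification. A tree can collect continuum many candidates below one node and forget which is which. A linear order has to put them side by side, and isomorphisms must respect this arrangement. We instead let each candidate act as a translation of the lexicographic order $\ints^\nats$. A parity argument ensures that an isomorphism exists exactly if some candidate is a witness.

Finally, we apply the same implementation of arithmetic to trees, where it allows us to compare the cardinalities of definable sets. In the Cohen model such comparisons are analytical. We construct another model with $2^{\aleph_0}=\aleph_2$ in which they cannot be computed from second-order arithmetic. So some hypothesis such as CH is needed for trees, although none is needed for linear orders.

\section{Preliminaries}

We work in ZFC and write $\cont=2^{\aleph_0}$. Subsets of $\nats$ are identified with words in $\bin^\omega$, which we also call reals. The factor of an $\omega$-word $x$ at the positions $m,\dots,n-1$ is $x[m,n)$. We write $x=^*y$ if $x$ and $y$ differ at finitely many positions only.

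\subsection{$\omega$-Automatic Structures}

A tuple of $\omega$-words is read as a single word over the product alphabet. A relation is \emph{regular} if it is accepted in this way by a B\"uchi automaton. The regular relations are effectively those definable in monadic second-order logic over $(\nats,<)$, so they are effectively closed under Boolean operations and projection. We also need their algebraic description.

\begin{prop}[B\"uchi, see~\cite{PP04}]\label{prop:buchi}
From a B\"uchi automaton over $\Delta$ one can compute a finite semigroup $S$ and a morphism $h\colon\Delta^+\to S$ such that, for all $u_0,u_1,\ldots\in\Delta^+$, acceptance of $u_0u_1\cdots$ depends only on the sequence $h(u_0),h(u_1),\ldots$
\end{prop}

A \emph{presentation} of a partial order consists of automata for a set $U\subseteq\Gamma^\omega$ and a preorder ${\preceq}\subseteq U\times U$. We write $x\approx y$ if $x\preceq y\preceq x$, and $x\prec y$ if $x\preceq y$ and $x\not\approx y$. The presented order is $U/{\approx}$, and it is called \emph{$\omega$-automatic}. The presentation is \emph{injective} if $\approx$ is equality.

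A \emph{tree of height at most $n$} is a partial order with a least element in which the strict predecessors of each node form a chain of size at most $n$. It is decidable whether a presentation defines a linear order, or a tree of height at most $n$, because these are first-order properties. The \emph{isomorphism problem} for a class of presentations is the set of pairs from the class that present isomorphic orders.

\subsection{Second-Order Arithmetic}

Second-order arithmetic has variables for natural numbers and for sets of natural numbers, and the signature $(0,1,+,\cdot,\le,\in)$. A formula without set quantifiers is \emph{arithmetical}. Every sentence can be effectively rewritten into an equivalent one that consists of set quantifiers followed by an arithmetical formula~\cite{Rog87}. An $\omega$-word, or a sequence of $\omega$-words, can be coded by a single set, and acceptance by a B\"uchi automaton is definable.

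A subset of $\nats$ is \emph{analytical} if it is definable in second-order arithmetic, i.e.\ if it lies in some class $\Sigma^1_n$. The larger class $\Sigma^2_1$ also allows a leading existential quantifier over sets of reals. \emph{Truth in second-order arithmetic} is the set of sentences true in the standard model. Every analytical set reduces to it, and it is not itself analytical.

\section{Isomorphism of linear orders is equivalent to second-order arithmetic}

This section determines the complexity of the isomorphism problem for linear orders.

\begin{thm}\label{thm:main}
The following problems are many-one equivalent:
\begin{enumerate}
\item Isomorphism of $\omega$-automatic linear orders.
\item Isomorphism of injectively presented $\omega$-automatic linear orders.
\item Truth in second-order arithmetic.
\end{enumerate}
In particular, the first two are not analytical.
\end{thm}

Problem~(2) is a special case of~(1). We prove the structure theorem in Section~\ref{sec:rank} and use it in Section~\ref{sec:upper} to reduce (1) to~(3). We then implement arithmetical formulas by linear orders in Section~\ref{sec:arith}, and add set quantifiers in Section~\ref{sec:lower} to reduce (3) to~(2).

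\subsection{An Upper Bound on the Gap Rank of $\omega$-Automatic Linear Orders}\label{sec:rank}

Let $K$ be a linear order and let $d=(d_n)_{n\in\nats}$ be a sequence in $K$, possibly with repetitions. The \emph{gaps} of $d$ are the sets
\[
K_{d,X}=\{x\in K\mid d_n<x\text{ for all }n\in X\text{ and }x<d_n\text{ for all }n\notin X\}\qquad(X\subseteq\nats).
\]
They are convex and pairwise disjoint, and they cover exactly the elements that do not occur in $d$. Some of them may be empty. We define the \emph{gap rank} inductively:
\begin{itemize}
\item $K$ has gap rank at most $0$ if it is empty.
\item $K$ has gap rank at most $r+1$ if it is empty or contains a sequence all of whose gaps have gap rank at most $r$.
\end{itemize}
For example, countable orders have gap rank at most $1$, and $\reals$ has gap rank $2$.

Our bound on the gap rank comes from the following lemma. The argument with decisive sets in its proof is the one used for Arrow's theorem with infinitely many voters~\cite{KS72}.

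\begin{lem}\label{lem:splice}
From a presentation $(U,\preceq)$ of a linear order one can compute a number $b$ with the following property. For all pairwise inequivalent $x_1,\dots,x_b\in U$ there are indices $i,j,k$ with $i<j$ and $i<k$, and a word $y\in U$, such that $y=^*x_i$ and $x_j\prec y\prec x_k$.
\end{lem}

\begin{proof}
Let $h\colon(\Gamma\times\Gamma)^+\to S$ be given by Proposition~\ref{prop:buchi} for $\preceq$. By the finite Ramsey theorem, we can compute $b$ such that every colouring of the pairs from $\{1,\dots,b\}$ with $|S|^8$ colours has a homogeneous set of size four.

Fix $x_1,\dots,x_b$. By the infinite Ramsey theorem, there are positions $0=n_0<n_1<\cdots$ and elements $s_{ij},e_{ij}\in S$ such that, for all $i,j$ and all $t\ge1$,
\[
h\big((x_i,x_j)[0,n_t)\big)=s_{ij}\qquad\text{and}\qquad h\big((x_i,x_j)[n_t,n_{t+1})\big)=e_{ij}.
\]
In particular, $s_{ij}e_{ij}=s_{ij}$. Colour each pair $i<j$ by $(s_{ij},e_{ij},s_{ji},e_{ji},s_{ii},e_{ii},s_{jj},e_{jj})$ and take a homogeneous set of four indices. On this set, $(s_{ij},e_{ij})$ depends only on whether $i<j$, $i=j$, or $i>j$. Hence the four words form a strictly increasing or a strictly decreasing sequence. Call them $z_1\prec z_2\prec z_3\prec z_4$, so that the one with the least original index is $z_1$ or $z_4$.

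For $\alpha\in\{1,2,3,4\}^\nats$, let $z_\alpha$ be the word that agrees with $z_{\alpha(t)}$ on the block $[n_t,n_{t+1})$, for every $t$. The \emph{pattern} of a pair $(\alpha,\beta)$ is the sequence over $\{<,=,>\}$ that compares $\alpha(t)$ with $\beta(t)$. It determines the $h$-value of each block of $(z_\alpha,z_\beta)$, and therefore whether $z_\alpha\preceq z_\beta$. If this holds, we call the pattern \emph{accepted}. The constant pattern $=$ is accepted, so every $z_\alpha$ lies in $U$.

For $\alpha,\beta\in\rats^\nats$, write $\alpha\preceq\beta$ if their pattern is accepted. Any three such sequences can be replaced, coordinate by coordinate, by sequences over $\{1,2,3\}$ with the same pairwise patterns. Thus $\preceq$ is a total preorder on $\rats^\nats$. Call $A\subseteq\nats$ \emph{decisive} if $\alpha\prec\beta$ whenever $\alpha(t)<\beta(t)$ for all $t\in A$. Then $\nats$ is decisive, as $z_1\prec z_2$, and $\emptyset$ is not. Let $p_A$ be the pattern that is $<$ on $A$ and $>$ elsewhere. We make three observations.
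\begin{enumerate}
\item \emph{If $A$ and $B$ are decisive, so is $A\cap B$.} Given $\alpha<\beta$ on $A\cap B$, choose $\gamma$ with $\alpha<\gamma$ on $A$ and $\gamma<\beta$ on $B$. Then $\alpha\prec\gamma\prec\beta$.
\item \emph{If $p_A$ is accepted, then $A$ is decisive.} Given $\alpha<\beta$ on $A$, choose $\gamma$ with $\gamma<\beta$ everywhere, $\alpha<\gamma$ on $A$, and $\alpha>\gamma$ outside $A$. Then $\alpha\preceq\gamma\prec\beta$.
\item \emph{If $p_A$ is not accepted, then $\nats\setminus A$ is decisive.} By totality, $p_{\nats\setminus A}$ is accepted, so (2) applies.
\end{enumerate}

Now consider $A=\{0,2,4,\ldots\}$ and $B=\{0,1,3,5,\ldots\}$. Let $s$ and $e$ be the $h$-values of the first and the later blocks of $(z_1,z_2)$, and let $\bar e$ be the value of the later blocks of $(z_2,z_1)$. The patterns $p_A$ and $p_B$ give the sequences of values
\[
s,\bar e,e,\bar e,e,\ldots\qquad\text{and}\qquad s,e,\bar e,e,\bar e,\ldots
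\]
Since $se=s$, merging the first two blocks turns the second sequence into the first. So both patterns are accepted or neither is. If neither is, then the complements of $A$ and $B$ are decisive by~(3). They are disjoint, which contradicts~(1). Hence both are accepted, and $A\cap B=\{0\}$ is decisive.

It follows that $z_2\prec z_{(3,1,1,\ldots)}\prec z_4$ and $z_1\prec z_{(2,4,4,\ldots)}\prec z_3$. We take $y=z_{(3,1,1,\ldots)}$ if $z_1$ has the least original index, and $y=z_{(2,4,4,\ldots)}$ otherwise.
\end{proof}

\begin{thm}\label{thm:rank}
Every $\omega$-automatic linear order has finite gap rank. A bound can be computed from any presentation.
\end{thm}

\begin{proof}
Let $K=U/{\approx}$ and let $b$ be as in Lemma~\ref{lem:splice}. Call a convex subset of $K$ \emph{$r$-large} if it does not have gap rank at most $r$. Such a set is non-empty. Suppose that $C_1=K$ is $b$-large.

For $i=1,\dots,b$, assume that $C_i$ is convex and $(b+1-i)$-large. Pick a word $x_i$ representing an element of $C_i$. Let $D_i$ be the set of elements of $C_i$ that have a representative $y=^*x_i$. This set is countable and non-empty, so we can list it as a sequence in $C_i$. One of the gaps of this sequence is $(b-i)$-large, and we call it $C_{i+1}$.

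For $j>i$, the class of $x_j$ lies in $C_{i+1}$, which is disjoint from $D_i$. So the words $x_1,\dots,x_b$ are pairwise inequivalent. Take $i,j,k$ and $y$ from Lemma~\ref{lem:splice}. By convexity, the class of $y$ lies in $C_{i+1}\subseteq C_i$. As $y=^*x_i$, it also lies in $D_i$, a contradiction.
\end{proof}

\begin{cor}\label{cor:embed}
Every $\omega$-automatic linear order embeds into the lexicographic order $\reals^r$ for some $r\in\nats$.
\end{cor}

\begin{proof}
We show by induction that an order of gap rank at most $r$ embeds into $\reals^r$. The empty order does. Given a sequence $d$ witnessing gap rank at most $r+1$, let
\[
f(x)=\sum_{n:\,d_n<x}2^{-n}-\sum_{n:\,x<d_n}2^{-n}.
\]
This function is weakly increasing, and each of its fibres is a single point or a gap. Use $f$ as the first coordinate, and embed each fibre into the remaining $r$ coordinates.
\end{proof}

\subsection{Isomorphism reduces to truth in second-order arithmetic}\label{sec:upper}

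Finite gap rank lets us describe an isomorphism one countable piece at a time.

\begin{lem}\label{lem:upper}
Isomorphism of $\omega$-automatic linear orders is many-one reducible to truth in second-order arithmetic.
\end{lem}

\begin{proof}
Let $(U,\preceq)$ and $(U',\preceq')$ be given. Consider formulas $C(x)$ and $C'(x)$, possibly with further free variables, that define unions of equivalence classes in $U$ and $U'$, respectively. For a variable $d$ coding a sequence of words and a set variable $X$, let $C_{d,X}(x)$ be the formula
\[
C(x)\wedge\forall n.\ (n\in X\to d_n\prec x)\wedge(n\notin X\to x\prec d_n),
\]
and define $C'_{d',X}$ in the same way. Let $\iso_0[C,C']$ state that $C$ and $C'$ are both empty. Using fresh variables, let $\iso_{r+1}[C,C']$ be the disjunction of $\iso_0[C,C']$ and
\begin{align*}
\exists d,d'.\ &\big(\forall n.\ C(d_n)\wedge C'(d'_n)\big)\wedge\big(\forall m,n.\ d_m\preceq d_n\leftrightarrow d'_m\preceq'd'_n\big)\wedge{}\\
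&\forall X.\ \iso_r[C_{d,X},C'_{d',X}].
\end{align*}
We prove two statements by induction on $r$. Both are clear if $r=0$ or if $C$ is empty.

First, if $\iso_r[C,C']$ holds, then the two suborders are isomorphic. In the inductive step, $d_n\mapsto d'_n$ is a well-defined isomorphism between the classes listed in $d$ and in $d'$. For each $X$, choose an isomorphism between the two gaps with index $X$. The union of all these maps is a bijection. It preserves the position of each element relative to each $d_n$. Since elements of different gaps are separated by some $d_n$, it preserves the order.

Second, if the suborders are isomorphic and have gap rank at most $r$, then $\iso_r[C,C']$ holds. In the inductive step, let $d$ represent a sequence witnessing the rank, and let $d'$ represent its image under an isomorphism. This isomorphism maps $C_{d,X}$ onto $C'_{d',X}$ for every $X$, so the induction hypothesis applies.

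Now compute the bound $b$ of Theorem~\ref{thm:rank} for $(U,\preceq)$. The two given orders are isomorphic if and only if the sentence $\iso_b[U,U']$ is true.
\end{proof}

\subsection{Implementing Arithmetic in Linear Orders}\label{sec:arith}

For the lower bound we use coloured linear orders, whose isomorphisms must preserve colours. The colours are removed at the end. By the \emph{type} of an order we mean its isomorphism type. The use of shuffles, and of counting to evaluate polynomials, follows Kuske, Liu, and Lohrey~\cite{KLL13a,KLL13b}. All constructions below are effective.

\paragraph{Families and Sums.}
Let $W$ be a regular set of parameters. A \emph{family of level $\ell$} over $W$ assigns to each $w\in W$ a linear order $K(w)$ whose elements are $\omega$-words with colours in $\{0,\dots,\ell\}$. We require the relations ``$y\in K(w)$'', ``$y\le y'$ in $K(w)$'', and ``$y$ has colour $c$ in $K(w)$'' to be regular. A family is \emph{constant} if it does not depend on $w$. We may add unused parameters to a family, and define families by cases over regular conditions.

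Let $I$ be an injectively presented linear order, and let $K$ be a family of level $\ell$ over $W\times I$. The \emph{sum} $\sum_{i\in I}K(w,i)$ arranges the orders $K(w,i)$ along $I$ and puts a new point of colour $\ell+1$, its \emph{marker}, in front of each. Its elements are the pairs $(i,y)$ with $y\in K(w,i)$ or $y=\#^\omega$, for a new letter $\#$. Thus it is a family of level $\ell+1$ over $W$.

An isomorphism between sums of the same level maps markers to markers, and every other point belongs to the summand of the greatest marker below it. Therefore
\begin{equation}\label{eq:sum}
\sum_{i\in I}K_i\cong\sum_{i\in I}K'_i\iff\text{some automorphism $f$ of $I$ satisfies $K_i\cong K'_{f(i)}$ for all $i$.}
\end{equation}
All sums that we compare will have the same level. The \emph{pair} $(K,K')$ is the sum with two summands, both taken at the larger of their levels. By~\eqref{eq:sum}, pairs are isomorphic if and only if their components are.

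\paragraph{Counters.}
A function $c\colon W\to\nats$ is a \emph{counter} if there is a regular relation $R$ with $c(w)=|\{y\mid(w,y)\in R\}|$. Constants are counters. Counters are closed under addition and multiplication, by taking disjoint unions and Cartesian products. Ordering the counted words lexicographically gives a family $[c]$ of level $0$, namely the finite order with $c(w)$ points.

\paragraph{Shuffles.}
Let $Q=\bin^*1$, where $q$ is represented by $q0^\omega$. Ordered lexicographically, $Q$ is countable, dense, and without endpoints. For $q=0^{i_1}1\cdots0^{i_r}1$, put $m(q)=i_r$ and $m'(q)=i_{r-1}$, where $i_0=0$. Both functions are counters: count the words $0^p10^\omega$ for which position $p$ lies in the relevant block of zeros.

Every non-empty open interval of $Q$ contains all elements with a suitable prefix. So if we prescribe $m(q)$, $m'(q)$, and the length $|q|$ modulo some $k$, we obtain a dense subset of $Q$.

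Let $K_0,\dots,K_{k-1}$ be families of equal level over $W\times Q$, such that the type of $K_i(w,q)$ depends only on $i$, $w$, $m(q)$, and $m'(q)$. Their \emph{shuffle} is the family
\[
\sh\{K_0,\dots,K_{k-1}\}(w)=\sum_{q\in Q}K_{|q|\bmod k}(w,q).
\]
Its \emph{members} are the types of the orders $K_i(w,q)$ for $i<k$ and $q\in Q$. Each member occurs as a summand on a dense set of indices. Hence \emph{two shuffles are isomorphic if and only if they have the same members}. One direction is~\eqref{eq:sum}, and the other is the usual back-and-forth argument~\cite{Ros82}.

\paragraph{Tests.}
A \emph{test} for $P\subseteq W$ consists of a family $K$ over $W$ and constant families $\Yes\not\cong\No$, all of the same level, such that
\[
K(w)\cong\Yes\text{ for }w\in P\qquad\text{and}\qquad K(w)\cong\No\text{ for }w\notin P.
\]
So the type of $K(w)$ records whether $w\in P$, and nothing else about $w$.

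\begin{lem}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item For all counters $c,c'$, the set $\{w\mid c(w)\le c'(w)\}$ has a test.
\item Subsets of $W$ with a test are closed under complement and intersection.
\item Suppose that $P\subseteq W\times Q$ has a test, and that membership of $(w,q)$ in $P$ depends only on $w$ and $m(q)$. Then the projection of $P$ to $W$ has a test.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let
\[
S(c,c')=\sh\big\{([m],[m+m']),\ ([c],[c'])\big\}.
\]
Its members are the pairs $([a],[a'])$ with $a\le a'$, together with $([c],[c'])$. So its type depends only on the values of $c$ and $c'$, and it is isomorphic to $S(0,0)$ exactly if $c\le c'$. Next, let
\[
K(c,c')=\sh\big\{S(m+m'+1,m),\ S(c,c')\big\},
\]
where the displayed $m$ and $m'$ refer to the index of the outer shuffle. The first entry contributes the types $S(a,a')$ with $a>a'$. If $c>c'$, the second entry contributes nothing new. If $c\le c'$, it contributes the new member $S(0,0)$. Thus $K(c,c')$ is a test, with $\Yes=K(0,0)$ and $\No=K(1,0)$.

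(2) For the complement, exchange $\Yes$ and $\No$. For the intersection of sets with tests $(K_1,\Yes_1,\No_1)$ and $(K_2,\Yes_2,\No_2)$, use
\[
\sh\big\{(K_1,K_2),\ (\Yes_1,\No_2),\ (\No_1,\Yes_2),\ (\No_1,\No_2)\big\}.
\]
Its members are the last three pairs, together with $(\Yes_1,\Yes_2)$ if $w$ is in both sets. The constant families arise by replacing the first entry with $(\Yes_1,\Yes_2)$ and with $(\No_1,\No_2)$.

(3) If $(K,\Yes,\No)$ is a test for $P$, then $(\sh\{K,\No\},\sh\{\Yes,\No\},\sh\{\No\})$ is a test for the projection.
\end{proof}

\begin{lem}\label{lem:arith}
From an arithmetical formula $\theta(X_1,\dots,X_r)$ one can compute a test for the set of tuples of reals that satisfy it.
\end{lem}

\begin{proof}
We prove a more general statement. Let $W$ be a regular set of tuples that have $X_1,\dots,X_r$ among their components. Allow $\theta$ to have free number variables, interpreted by arbitrary counters on $W$. We claim that the set of $w\in W$ satisfying $\theta$ has a test.

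First let $\theta$ contain no atom $t\in X_i$, and use induction on $\theta$. Every term denotes a counter, so Lemma~\ref{lem:closure}(1) and~(2) cover inequalities, equations, and Boolean connectives. For $\exists n.\,\theta'$, apply the induction hypothesis over $W\times Q$, with $n$ interpreted by $m(q)$, and then use Lemma~\ref{lem:closure}(3).

Next consider an atom $t\in X_i$. On $W\times Q$, the function
\[
v(w,q)=\sum_{p\in X_i,\ p<|q|}2^p
\]
is a counter, because it counts the words in $\bin^p10^\omega$ with $p\in X_i$ and $p<|q|$. The relation $\mathit{bit}(n,v)$, which says that $2^n$ occurs in the binary expansion of $v$, is definable in first-order arithmetic. By the previous paragraph, the condition
\[
m(q)=t(w)\ \wedge\ \mathit{bit}(m(q),v(w,q))
\]
has a test. As $m(q)<|q|$, this condition is equivalent to $m(q)=t(w)\wedge m(q)\in X_i$. So it depends only on $w$ and $m(q)$, and Lemma~\ref{lem:closure}(3) gives a test for $t\in X_i$. With this additional base case, the same induction covers all arithmetical formulas.
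\end{proof}

\subsection{Truth in second-order arithmetic reduces to isomorphism}\label{sec:lower}

Shuffles have only countably many members, so they do not handle set quantifiers. We therefore pass to a weaker notion than a test. Two families $A,B$ of equal level over $W$ \emph{express} the set $\{w\in W\mid A(w)\cong B(w)\}$.

For a real $x$, let $\mathrm{lab}(x)$ be the order $(\nats,<)$ in which $n$ has colour $x(n)$. Representing $n$ by $0^n10^\omega$ makes this a family. For a family $A$ over $W\times\bin^\omega$, put
\[
\All_x\,A(w,x)=\sum_{x\in\bin^\omega}\big(\mathrm{lab}(x),A(w,x)\big),
\]
where the index set is ordered lexicographically. Distinct reals have non-isomorphic labels, so the automorphism in~\eqref{eq:sum} can only be the identity. Hence
\begin{equation}\label{eq:all}
\All_x\,A(w,x)\cong\All_x\,B(w,x)\iff A(w,x)\cong B(w,x)\text{ for all }x.
\end{equation}
This handles universal quantifiers.

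For existential quantifiers we index a sum by the lexicographic order $\ints^\nats$. Code an integer $k\ge0$ by $1^{k+1}0$, and an integer $k<0$ by $0^{-k}1$. This is an order-preserving prefix code. Concatenating code words identifies $\ints^\nats$ with the lexicographically ordered set of binary words that are not eventually constant. So $\ints^\nats$ has an injective presentation with a computable decoding.

\begin{lem}\label{lem:odd}
There is an arithmetical relation $\Odd\subseteq\bin\times\ints^\nats\times\bin^\omega$, and for each real $x$ there is a vector $t_x\in\ints^\nats$, such that:
\begin{enumerate}
\item $\Odd(0,\mathbf 0,x)$ holds for no $x$, where $\mathbf 0$ is the zero vector.
\item For every $z$ there is an $x$ with $\Odd(1,z,x)$.
\item For all $z$ and all $y\ne x$, we have $\Odd(0,z,y)$ if and only if $\Odd(1,z+t_x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a computable bijection $u\mapsto\langle u\rangle$ from $\bin^*$ to $\nats$. For $a\in\bin$ and $z\in\ints^\nats$, define an integer flow $g=g_{a,z}$ on the binary tree by
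\[
g(\varepsilon)=a,\qquad g(u0)=z(\langle u\rangle),\qquad g(u1)=g(u)-g(u0).
\]
Let $\Odd(a,z,x)$ state that $g_{a,z}(x[0,n))$ is odd for all but finitely many $n$. This is arithmetical.

The flow $g_{0,\mathbf 0}$ vanishes, which gives~(1). In $g_{1,z}$, the root has an odd value, and every node with an odd value has a child with an odd value. This gives~(2).

Let $\delta_x$ be the characteristic function of the set of prefixes of $x$, and put $t_x(\langle u\rangle)=\delta_x(u0)$. Since $\delta_x(\varepsilon)=1$ and $\delta_x(u)=\delta_x(u0)+\delta_x(u1)$, we have
\[
g_{1,z+t_x}=g_{0,z}+\delta_x.
\]
If $y\ne x$, then $\delta_x$ vanishes on all sufficiently long prefixes of $y$. This gives~(3).
\end{proof}

\begin{lem}\label{lem:exists}
From families expressing $P\subseteq W\times\bin^\omega$ one can compute families expressing $\{w\mid\exists x.\ (w,x)\in P\}$.
\end{lem}

\begin{proof}
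Let $A,B$ express $P$. By Lemma~\ref{lem:arith}, there is a test $(K,\Yes,\No)$ for $\Odd$, where the bit $a$ is represented by $a^\omega$. For $T\in\{K,\Yes,\No\}$, let
\[
D(w,x,T)=\sh\big\{(\Yes,A(w,x)),\ (\No,A(w,x)),\ (T,B(w,x))\big\}.
\]
We claim that
\begin{equation}\label{eq:switch}
D(w,x,\Yes)\cong D(w,x,\No)\iff(w,x)\in P.
\end{equation}
If $A(w,x)\cong B(w,x)$, then the third entry is redundant on both sides. Conversely, if the shuffles are isomorphic, then $(\Yes,B(w,x))$ is a member of $D(w,x,\No)$. As $\Yes\not\cong\No$, it must be isomorphic to $(\Yes,A(w,x))$. This proves~\eqref{eq:switch}.

For $a\in\bin$, define
\[
F_a(w,z)=\All_x\,D\big(w,x,K(a,z,x)\big)\qquad\text{and}\qquad E_a(w)=\sum_{z\in\ints^\nats}F_a(w,z).
\]
We show that $E_0$ and $E_1$ express the projection of $P$.

Suppose that $(w,x)\in P$. For every $z$ and every real $y$, we have
\[
D\big(w,y,K(0,z,y)\big)\cong D\big(w,y,K(1,z+t_x,y)\big).
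\]
For $y\ne x$ this follows from Lemma~\ref{lem:odd}(3), and for $y=x$ it follows from~\eqref{eq:switch}. By~\eqref{eq:all}, we get $F_0(w,z)\cong F_1(w,z+t_x)$ for all $z$. The translation $z\mapsto z+t_x$ is an automorphism of the lexicographic order $\ints^\nats$. Hence $E_0(w)\cong E_1(w)$ by~\eqref{eq:sum}.

Conversely, suppose that $E_0(w)\cong E_1(w)$. By~\eqref{eq:sum}, there is a $z$ with $F_0(w,\mathbf 0)\cong F_1(w,z)$. By Lemma~\ref{lem:odd}(1) and~(2), there is an $x$ with $K(0,\mathbf 0,x)\cong\No$ and $K(1,z,x)\cong\Yes$. For this $x$, \eqref{eq:all} gives $D(w,x,\No)\cong D(w,x,\Yes)$. So $(w,x)\in P$ by~\eqref{eq:switch}.
\end{proof}

The next lemma, together with Lemma~\ref{lem:upper}, completes the proof of Theorem~\ref{thm:main}.

\begin{lem}
From a sentence $\varphi$ of second-order arithmetic one can compute injective presentations of two linear orders that are isomorphic if and only if $\varphi$ is true.
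\end{lem}

\begin{proof}
Write $\varphi$ as a block of set quantifiers followed by an arithmetical formula $\theta$. Let $(K,\Yes,\No)$ be the test for $\theta$ from Lemma~\ref{lem:arith}. Then $K$ and $\Yes$ express the set defined by $\theta$. Process the quantifiers from the inside out, using~\eqref{eq:all} for universal ones and Lemma~\ref{lem:exists} for existential ones. The result is two injectively presented coloured orders that are isomorphic exactly if $\varphi$ is true.

To remove the colours, replace each point of colour $c$ by a copy of $Q$, followed by a block of $c+2$ points, followed by another copy of $Q$. The new orders again have injective presentations, and an isomorphism of the coloured orders lifts to them. Conversely, no point in a copy of $Q$ has an immediate neighbour. So the blocks are exactly the maximal finite convex sets with at least two elements. An isomorphism of the new orders therefore maps blocks to blocks of the same size, and induces an isomorphism of the coloured orders.
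\end{proof}

\section{Isomorphism of trees of fixed height depends on set theory}

We now turn to trees of a fixed height in the absence of CH.

\begin{thm}\label{thm:trees}
If ZFC is consistent, then each of the following is consistent with $\mathrm{ZFC}+\cont=\aleph_2$.
\begin{enumerate}
\item For every $n$, isomorphism of $\omega$-automatic trees of height at most $n$ is analytical.
\item For some $n$, isomorphism of injectively presented $\omega$-automatic trees of height at most $n$ is not Turing reducible to truth in second-order arithmetic. In particular, it is not analytical.
\end{enumerate}
\end{thm}

We use standard facts about forcing and the constructible universe $L$, as found in~\cite{Jec03}. All products of forcing notions have finite support. A set is \emph{projective} if it is definable in second-order arithmetic with real parameters.

\subsection{A model in which the problem is analytical}

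The first part follows from a routine homogeneity argument for Cohen forcing.

\begin{lem}\label{lem:cohen}
The following holds in the extension of $L$ by $\aleph_2$ Cohen reals. Let $\approx$ be a regular equivalence relation and let $A$ be a projective union of $\approx$-classes. Then $A$ has at most $\aleph_1$ classes if and only if there is a real $r$ such that every class in $A$ meets $L[r]$.
\end{lem}

\begin{proof}
The condition is sufficient, as $L[r]$ has at most $\aleph_1$ reals. For necessity, let $r$ code countably many of the Cohen reals, chosen so that the parameters of $A$ lie in $L[r]$. Suppose that the class of some $x\in A$ misses $L[r]$.

The word $x$ depends on countably many coordinates. After regrouping the remaining coordinates into countable blocks, the universe is an extension of $L[r]$ by Cohen reals $(c_\xi)_{\xi<\omega_2}$, and $x=f(c_0)$ for a Borel function $f$ coded in $L[r]$. By homogeneity, some condition $c_0\in O$, with $O$ basic open, forces that $f(c_0)\in A$ and that its class misses $L[r]$. By symmetry, $f(c_\xi)\in A$ for each of the $\aleph_2$ many $\xi$ with $c_\xi\in O$.

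For every $y\in L[r]$, the Borel set $\{c\in O\mid f(c)\approx y\}$ is meagre, since otherwise a stronger condition would force $f(c_0)\approx y$. By the Kuratowski--Ulam theorem in $L[r]$, the set $\{(c,c')\in O^2\mid f(c)\approx f(c')\}$ is meagre. Each pair $(c_\xi,c_\eta)$ with $\xi\ne\eta$ is Cohen generic over $L[r]$ and avoids this set. So $A$ has $\aleph_2$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}(1)]
Work in the model of Lemma~\ref{lem:cohen}, where $\cont=\aleph_2$. Two projective unions of classes have equally many classes if and only if one of the following holds:
\begin{itemize}
\item Both are empty, or some sequence of pairs of words lists a bijection between their classes.
\item Both have uncountably many classes, and the condition of Lemma~\ref{lem:cohen} holds for both or for neither.
\end{itemize}
Since $x\in L[r]$ is a $\Sigma^1_2$ relation, this can be stated in second-order arithmetic.

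Consider the disjoint union of two presented trees. By induction on $n$, there is a formula, uniform in the presentations, that defines isomorphism of the subtrees at nodes $u$ and $v$ whenever these have height at most $n$. For $n=0$ they are always isomorphic. For $n+1$, the formula states that, for every child $w$ of $u$ or $v$, the nodes $u$ and $v$ have equally many children whose subtree is isomorphic to that of $w$.
\end{proof}

\subsection{A model in which the problem is not analytical}

We first show that trees of a fixed height can detect whether a definable set has size $\cont$. The tests used here are a version, with real parameters, of those constructed in~\cite{KLL13a}.

\begin{lem}\label{lem:count}
For every formula $\chi(x)$ of second-order arithmetic there are a number $n$ and a computable sequence of injective presentations of trees $T^*,T_0,T_1,\ldots$ of height at most $n$, such that $T_m\cong T^*$ if and only if $\cont$ many reals with prefix $0^m1$ satisfy $\chi$.
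\end{lem}

\begin{proof}
Define families and tests as in Section~\ref{sec:arith}, with uncoloured trees of bounded height in place of coloured orders. Reinterpret the three operations as follows:
\begin{itemize}
\item $[c]$ is a root with $c$ leaves attached.
\item $(K,K')$ is a root to which one copy of $K$ and two copies of $K'$ are attached.
\item $\sh\{K_0,\dots,K_{k-1}\}$ is a root to which $\cont$ copies of every $K_i(w,q)$ are attached. The copies are indexed by an additional real.
\end{itemize}
These operations preserve regularity and bounded height. As before, the type of $[c]$ corresponds exactly to the value of $c$, that of a pair to the types of its components, and that of a shuffle to its set of members. Only these properties are used in Lemmas~\ref{lem:closure} and~\ref{lem:arith}. So every arithmetical formula has a test by trees.

For trees, the index $q$ of a shuffle may also range over $\bin^\omega$, without any restriction on the summands, since every member still occurs exactly $\cont$ times. The construction in Lemma~\ref{lem:closure}(3) then handles existential set quantifiers. Together with complementation, this gives a test $(K,\Yes,\No)$ for $\chi$.

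Let $T_m$ be a root to which we attach one copy of $K(x)$ for each $x\in0^m1\bin^\omega$, and $\cont$ copies of $\No$. Let $T^*$ be a root with $\cont$ copies of $\Yes$ and $\cont$ copies of $\No$. These trees have the required properties.
\end{proof}

We want a model in which these cardinalities encode a set that second-order arithmetic cannot compute. We rely on the following theorem about Jensen's forcing.

\begin{thm}[Jensen~\cite{Jen70}; Kanovei and Lyubetsky~\cite{KL17}]\label{thm:jensen}
There are a forcing notion $\mathbb J\in L$ and a parameter-free $\Pi^1_2$ formula $\chi(x)$ such that:
\begin{enumerate}
\item $\mathbb J$ is a set of perfect subtrees of $\bin^*$, ordered by inclusion. It contains $\bin^*$ and is closed under restricting a tree to the words comparable with one of its nodes.
\item The product of $\aleph_0$ copies of $\mathbb J$ satisfies the countable chain condition (ccc) in $L$.
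\item If $(x_i)_{i\in\nats}$ is a sequence of reals generic over $L$ for this product, then $\chi$ defines the set $\{x_i\mid i\in\nats\}$ in $L[(x_i)_{i\in\nats}]$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:trees}(2)]
Here $\omega_1$ and $\omega_2$ denote the cardinals of $L$. For each $Z\subseteq\nats$ in $L$ we construct a model $M_Z$ in which cardinalities encode $Z$. All these models will have the same reals.

\emph{The forcing notions.} Let $\mathbb J_m$ consist of the trees in $\mathbb J$ all of whose branches begin with $0^m1$. Put
\[
I_Z=(\nats\times\omega_1)\cup(Z\times\omega_2),
\]
and let $\mathbb P_Z$ be the product that has one factor $\mathbb J_m$ for each $(m,\xi)\in I_Z$. In $L$, its finite subproducts are ccc by Theorem~\ref{thm:jensen}(2), so $\mathbb P_Z$ is ccc. It has size at most $\aleph_2$. Hence forcing with it over $L$ preserves cardinals and gives $\cont\le\aleph_2$.

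Let $H$ be generic over $L$ for the collapse of $\omega_2$ to $\omega_1$ with countable conditions. This forcing adds no countable sequences of elements of $L$. In $L[H]$, fix bijections $\pi_Z\colon I_Z\to I_\emptyset$ that preserve the first coordinate.

\emph{The models.} Let $(x_{a,k})_{a\in I_\emptyset,\,k\in\nats}$ be generic over $L[H]$ for the corresponding product of copies of $\mathbb J$. For $a=(m,\xi)$, let $y_a$ be the first of the reals $x_{a,0},x_{a,1},\ldots$ that begins with $0^m1$. It exists by genericity.

The family $(y_a)$ is $\mathbb P_\emptyset$-generic over $L[H]$. To see this, take a dense set $D\subseteq\mathbb P_\emptyset$ in $L[H]$ and a condition $p$ of the large product. Strengthen $p$ so that, for each $a=(m,\xi)$ occurring in its support, there is a $k_a$ with $p(a,k_a)\in\mathbb J_m$ and $0^m1\notin p(a,k)$ for all $k<k_a$. The trees $p(a,k_a)$ form a condition of $\mathbb P_\emptyset$, which has an extension $p'\in D$. Place $p'(a)$ at the coordinate $(a,k_a)$, taking $k_a=0$ for each new $a$ in the support of $p'$. The resulting extension of $p$ forces that $p'$ belongs to the filter determined by $(y_a)$.

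As $\pi_Z$ induces an isomorphism $\mathbb P_Z\cong\mathbb P_\emptyset$ in $L[H]$, the family $(y_{\pi_Z(a)})_{a\in I_Z}$ is $\mathbb P_Z$-generic over $L[H]$, and hence over $L$. We put
\[
M_Z=L\big[(y_{\pi_Z(a)})_{a\in I_Z}\big].
\]

\emph{The reals of $M_Z$.} By the ccc, every real of $M_Z$ depends on a countable set of coordinates that belongs to $L$. The restrictions of $\pi_Z$ and of its inverse to countable sets also belong to $L$. Therefore the reals of $M_Z$ are exactly those that lie in $L[(y_a)_{a\in C}]$ for some non-empty countable $C\subseteq I_\emptyset$ in $L$. This description does not mention $Z$. Consequently, truth in second-order arithmetic is the same set $\Theta$ in all the models $M_Z$.

\emph{The set defined by $\chi$.} Let $r$ be a real in $L[(y_a)_{a\in C}]$, with $C$ as above. Apply Theorem~\ref{thm:jensen}(3) to the family $(x_{a,k})_{a\in C,\,k\in\nats}$. By Shoenfield absoluteness, $\chi(r)$ holds in $M_Z$ if and only if $r$ is one of these reals.

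If $x_{a,k}\ne y_a$, then $(y_{a'})_{a'\in C}$ lies in the extension generated by the coordinates other than $(a,k)$. By mutual genericity, that extension does not contain $x_{a,k}$, so $r\ne x_{a,k}$. Thus $\chi$ defines the set $\{y_a\mid a\in I_\emptyset\}$ in $M_Z$.

It follows that, in $M_Z$, the reals with prefix $0^m1$ that satisfy $\chi$ are listed without repetition by the elements of $I_Z$ with first coordinate $m$. There are $\aleph_2$ of them if $m\in Z$, and $\aleph_1$ otherwise. For $Z\ne\emptyset$, we therefore have $\cont=\aleph_2$ in $M_Z$. Applying Lemma~\ref{lem:count} to $\chi$ in $M_Z$ gives
\[
m\in Z\iff T_m\cong T^*.
\]

\emph{The choice of $Z$.} In $M_\nats$, there are uncountably many constructible subsets of $\nats$, but only countably many sets are Turing reducible to $\Theta$. So some $Z\in L$ is not Turing reducible to $\Theta$, and this $Z$ is non-empty. In $M_Z$, the set $Z$ reduces to the isomorphism problem for injectively presented trees of height at most $n$, with $n$ from Lemma~\ref{lem:count}. Hence that problem is not Turing reducible to $\Theta$.
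\end{proof}

\section{Related Work}

The closest earlier work is that of Kuske, Liu, and Lohrey. They used shuffles and polynomials for automatic linear orders~\cite{KLL13b}, and encoded set quantifiers in $\omega$-automatic trees~\cite{KLL13a}. Section~\ref{sec:arith} adapts their techniques, including the idea of hiding information among many copies of fixed structures. Lemma~\ref{lem:exists} supplies the step needed to quantify over sets inside a linear order. Its even and odd copies are in the spirit of the construction of Cai, F\"urer, and Immerman~\cite{CFI92}.

Theorem~\ref{thm:rank} has two predecessors. Khoussainov, Rubin, and Stephan proved that automatic linear orders have finite condensation rank~\cite{KRS05}. Harrington and Shelah proved that every Borel linear order embeds into the lexicographic order $\bin^\alpha$ for some countable ordinal $\alpha$, see~\cite{HMS88}. Corollary~\ref{cor:embed} shows that $\alpha<\omega^2$ suffices for $\omega$-automatic orders. Recombining words along a common Ramsey factorisation, and the role of $=^*$, go back to Kaiser, Rubin, and B\'ar\'any~\cite{KRB08}, who used them to count equivalence classes.

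Individual instances of the isomorphism problem were known to depend on set theory, both for $\omega$-automatic structures~\cite{HKMN08} and for $\omega$-tree-automatic Boolean algebras~\cite{FT10}. Theorem~\ref{thm:trees} shows that, for trees of fixed height, so does membership of the whole problem in the analytical hierarchy.

Finally, equivalences with second-order arithmetic like those of Fortin et al.~\cite{FKTZ25} have recently been established for model checking asynchronous HyperLTL~\cite{RZ26} and for satisfiability of Strategy Logic~\cite{Psh26}. In those problems the input contains a formula with quantifiers. Here, every quantifier has to be simulated by the existence of a single isomorphism.

\section{Conclusion}

We have answered two questions of Kuske, Liu, and Lohrey. Isomorphism of $\omega$-automatic linear orders is equivalent to truth in second-order arithmetic, for injective and for arbitrary presentations. This improves both the $\Sigma^1_1$ lower bound and the $\Sigma^2_1$ upper bound. The proof also shows that these orders have finite gap rank and embed into finite lexicographic powers of the reals. For trees of fixed height, $\mathrm{ZFC}+\neg\mathrm{CH}$ does not decide whether the isomorphism problem is analytical. We have not determined the least height at which this happens, nor the exact complexity for linear orders of a fixed gap rank.

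\end{document}
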